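\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{The Smallest Quantum Systems that Play\\ Every Affine Chaos Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Platini and Low showed that repeated quantum interactions reproduce the polygon chaos game, on the line with a fermionic mode and in the plane with a bosonic mode. We show that finitely many levels suffice to reproduce exactly any chaos game made of affine contractions of $\R^d$, and we determine how many are needed. The optimal number is $d+1$, except that it is $2$ for $d=2$ and $4$ for $d=4$. In particular, one qubit plays every planar game. For games with contraction ratio below $r$, the optimal number is of order $\sqrt d+rd$, uniformly in $d$ and $r$. It is asymptotic to $\sqrt d$ when $r\sqrt d\to0$. It is asymptotic to $rd$ when $r\sqrt d\to\infty$, provided $1/r$ is an integer or tends to infinity. A classical Markov chain needs at least $e^{r^2d/2}$ states. We also give a quadratic fermionic model in every dimension, and we classify the games that can be played with the coherent states of one mode.
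\end{abstract}

\section{Introduction}

Many familiar fractals are attractors of iterated function systems \cite{Hutchinson}. Barnsley's chaos game draws such an attractor by applying randomly chosen contractions to a single point \cite{Barnsley,Elton}. Maps that move the point towards the vertices of a polygon give Cantor sets and the Sierpinski triangle. General affine maps give a much richer family, which includes Barnsley's fern.

Iterated function systems acting on quantum states were studied in \cite{LZS,Jadczyk}, and have recently been used for rendering on quantum devices \cite{SU}. Platini and Low \cite{PL} obtained the classical game itself from a Hamiltonian model, based on the repeated interaction process \cite{AP}. In their model, the occupation of a fermionic mode plays the two-vertex game on the line. The amplitude of a bosonic mode, which has infinitely many levels, plays the polygon game in the plane. This leaves open which games a quantum system can play, and how large it must be.

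The closest general theory concerns quantum realizations of linear models of stochastic processes. There, obstructions come from the geometry of invariant convex sets \cite{MW,FLW}. For the Euclidean ball, the size of semidefinite descriptions was bounded in \cite{Kummer} and determined in \cite{LiShu}. It is also known that channels can implement arbitrary affine maps of the state space once these are sufficiently contracted, a fact used for quantum automata in \cite{Chen}. To our knowledge, the number of levels needed at a prescribed contraction ratio has not been determined. We will see that invariant convex sets alone cannot determine it.

In this work, we recall the affine game (section \ref{classical}), then define its quantum version and state the main theorem (section \ref{quantum}). The theorem is proved in section \ref{finite}, with three technical steps left to the appendix. Sections \ref{fermion} and \ref{boson} return to the fermionic and bosonic settings of \cite{PL}.

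\section{The Classical Chaos Game}\label{classical}

A \emph{game} in $\R^d$ is a finite family of maps
\[
f_j(x)=A_jx+b_j,\qquad j=0,\dots,M-1,
\]
whose \emph{ratio} $\max_j\|A_j\|$ is less than one. Throughout, $\|\cdot\|$ is the Euclidean operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. One plays by choosing a point $x_0$, drawing independent uniform labels $\gamma_1,\gamma_2,\dots$ and iterating
\begin{equation}\label{game}
x_n=f_{\gamma_n}(x_{n-1}).
\end{equation}
Almost surely, the limit points of the orbit form the attractor, which is the unique non-empty compact set with $\mathcal C=\bigcup_jf_j(\mathcal C)$ \cite{Hutchinson,Elton}. The polygon games of \cite{PL} have $d\le2$ and $A_j=(1-\mathrm w)I$ for all $j$, with $0<\mathrm w<1$.

\section{The Quantum Chaos Game}\label{quantum}

We keep the scheme of \cite{PL}, in which the labels are stored in the initial state of the bath, and allow a general interaction.

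\subsection{The system and the environment}
The system has Hilbert space $\C^N$. The coordinates of the point are represented by a tuple $X=(X_1,\dots,X_d)$ of Hermitian matrices. For any tuple $Y$ of matrices and $z\in\C^d$, we write $Y(z)=\sum_az_aY_a$. The standard basis vectors are denoted by $e_a$. The environment is a chain of identical units, whose dimension is not restricted.

\subsection{The initial state}
We fix states $\beta_0,\dots,\beta_{M-1}$ of a unit. The system starts in a state $\rho_0$. The $n$th unit arrives in the state $\beta_{\gamma_n}$, uncorrelated with the system and the other units.

\subsection{Hamiltonian and dynamics}
Each unit in turn interacts with the system for a time $\tau$, always through the same Hamiltonian $H$. In the Heisenberg picture, an interaction with label $j$ acts on system observables by
\[
\Phi_j(Z)=\Tr_{\rm unit}\big[(I\otimes\beta_j)\,e^{i\tau H}(Z\otimes I)e^{-i\tau H}\big].
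\]
This map is unital and completely positive (UCP). In particular, $\Phi_j\otimes\mathrm{id}$ does not increase the operator norm \cite{Paulsen}.

Conversely, any UCP maps $\Phi_j(Z)=\sum_{i=1}^{N^2}K_{ji}^\dagger ZK_{ji}$ arise in this way, by the usual dilation. The isometry $\xi\otimes\ket{j,1}\mapsto\sum_iK_{ji}\xi\otimes\ket{j,i}$ extends to a unitary $e^{-i\tau H}$, and we take for $\beta_j$ the pure state $\ket{j,1}$.

Let $\rho_n$ be the state of the system after $n$ interactions, and put $x_n=(\Tr\rho_nX_a)_{a\le d}$. The system \emph{plays} the game if $x_n$ obeys \eqref{game} for every $\rho_0$ and every sequence of labels. Equivalently,
\begin{equation}\label{play}
\Phi_j(X(z))=X(A_j^Tz)+(b_j^Tz)\,I\qquad\text{for all $j$ and $z$}.
\end{equation}
It \emph{plays from one state} if \eqref{game} holds for some $\rho_0$ and every sequence of labels.

\subsection{The number of levels}
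For $0<r\le1$, let $N(d,r)$ be the least $N$ such that every game in $\R^d$ of ratio less than $r$ is played by some $N$-level system. The Hamiltonian, the bath and the observables may depend on the game. Let $N_1(d,r)$ be the corresponding number for playing from one state.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(a)] Every game is played by a finite system. More precisely, $N(2,1)=2$, $N(4,1)=4$, and $N(d,1)=d+1$ for every other $d$.
\item[(b)] There is an absolute constant $c>0$ such that, for all $d$ and $r$,
\[
c\,(\sqrt d+rd)\le N_1(d,r)\le N(d,r)\le4\,(\sqrt d+rd).
\]
\item[(c)] Let $d\to\infty$, with $r$ allowed to depend on $d$. If $r\sqrt d\to0$, then $N(d,r)\sim\sqrt d$. If $r\sqrt d\to\infty$, then
\[
(1-o(1))\,rd\le N(d,r)\le(1+o(1))\,\frac d{\lfloor1/r\rfloor}.
\]
In the second case, $N(d,r)\sim rd$ whenever $1/r$ is an integer or $r\to0$.
\end{enumerate}
\end{theorem}

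\section{The Finite-level case}\label{finite}

One lower bound is immediate. Consider a game containing the constant maps with values $0,e_1,\dots,e_d$. The expectation values must then affinely span $\R^d$. Since the state space has dimension $N^2-1$,
\begin{equation}\label{count}
N(d,r)\ge N_1(d,r)\ge\sqrt{d+1}.
\end{equation}

\subsection{The action of $O(d)$ on the observables}\label{reduction}
We call a non-zero Hermitian tuple $X$ \emph{$r$-symmetric} if, for every orthogonal matrix $O\in O(d)$, there is a UCP map $\Phi_O$ with
\begin{equation}\label{sym}
\Phi_O(X(z))=r\,X(O^Tz)\qquad\text{for all }z\in\C^d.
\end{equation}
Two observations connect this notion to the game.

\begin{enumerate}
\item \emph{If an $r$-symmetric tuple of $N\times N$ matrices is traceless and linearly independent, then $N(d,r)\le N$.}

Given a game of ratio less than $r$, write $A_j=(1-\mathrm w)A_j'$ with $0<\mathrm w<1$ and $\|A'_j\|\le r$. Every real contraction is a convex combination of orthogonal matrices. Hence there are UCP maps with $\Phi'_j(X(z))=X(A_j'^{\,T}z)$. The map $\rho\mapsto\Tr\rho X$ sends the states near $I/N$ onto a neighbourhood of $0$. After multiplying $X$ by a large constant, we can therefore find states $\omega_j$ with $\Tr\omega_jX=b_j/\mathrm w$. The UCP maps
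\[
\Phi_j(Z)=(1-\mathrm w)\Phi_j'(Z)+\mathrm w\Tr(\omega_jZ)\,I
\]
then satisfy \eqref{play}.

\item \emph{There is an $r$-symmetric tuple of size $N(d,r)$.}

Take a dense sequence $O_1,O_2,\dots$ in $O(d)$. Consider the game made of the maps $x\mapsto(1-1/n)rO_ix$, $i\le n$, and the constant map with value $e_1$. The constant map forces the observables to be non-zero. Rescale them so that $\sum_a\|X_a\|_2^2=1$, which preserves \eqref{play} for the linear maps. Normalised tuples and UCP maps form compact sets. Letting $n\to\infty$ along a subsequence gives one tuple satisfying \eqref{sym} for every $O_i$. By compactness again, it does so for every $O$.
\end{enumerate}

\subsection{The upper bounds}\label{upper}
For a traceless tuple, it is enough to satisfy \eqref{sym} with a completely positive map $\Psi$ such that $\Psi(I)\le I$. Adding $Z\mapsto(I-\Psi(I))\Tr Z/N$ makes the map unital and does not change its action on $X$.

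Our building block is an instance of Paulsen's off-diagonal technique \cite{Paulsen}. Let $B$ be a linear map on $\ell\times k$ matrices that does not increase $\|\cdot\|_2$. Write it column by column as $(BT)e_i=\sum_{j=1}^kB_{ij}Te_j$, where each $B_{ij}$ is an $\ell\times\ell$ matrix. On $\C^\ell\oplus\C^k$, define
\[
\Psi_B(Z)=\frac1k\sum_{i,j=1}^k(B_{ij}\oplus e_ie_j^\dagger)\,Z\,(B_{ij}\oplus e_ie_j^\dagger)^\dagger .
\]
Multiplying out gives $\Psi_B(I)=\big(\frac1k\sum_i(BB^\dagger)_{ii}\big)\oplus I\le I$ and
\begin{equation}\label{block}
\Psi_B\begin{pmatrix}0&T\\T^\dagger&0\end{pmatrix}=\frac1k\begin{pmatrix}0&BT\\(BT)^\dagger&0\end{pmatrix}.
\end{equation}
We use three choices of observables.

\begin{enumerate}
\item \emph{Two blocks.} Take $\ell=\lceil d/k\rceil$. Let the $X_a$ be block matrices as in \eqref{block}, with $T$ running over $d$ distinct matrix units. Let $B$ act as $O^T$ on the span of these units and as zero on the other units. Then $X$ is $1/k$-symmetric, so
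\begin{equation}\label{up1}
N(d,r)\le k+\lceil d/k\rceil\qquad\text{for every integer }1\le k\le1/r .
\end{equation}
The choice $k=1$ gives $N(d,1)\le d+1$. The choice $k=\min(\lfloor1/r\rfloor,\lceil\sqrt d\,\rceil)$ gives $N(d,r)\le2\sqrt d+2rd+2$, which implies the upper bound in (b). The choice $k=\lfloor1/r\rfloor$ gives the upper bound in (c) when $r\sqrt d\to\infty$.

\item \emph{Many blocks.} Fix $L\ge2$, put $k=\lceil\sqrt{d/(L(L-1))}\,\rceil$, and split $\C^{Lk}$ into $L$ blocks of size $k$. The Hermitian matrices with zero diagonal blocks form a real space of dimension $L(L-1)k^2\ge d$. Choose the $X_a$ orthonormal in it. The map $X(z)\mapsto X(O^Tz)$, extended by zero on the orthogonal complement, does not increase $\|\cdot\|_2$. The same is true of its component $B$ from block $(u,v)$ to block $(u',v')$.

For each $u\ne v$ and $u'<v'$, compress $Z$ to the blocks $u,v$ in that order, apply the corresponding $\Psi_B$, and place the result in the blocks $u',v'$. There are fewer than $L^4$ such maps, and by \eqref{block} their sum sends $X(z)$ to $X(O^Tz)/k$. Dividing by $L^4$ shows that $X$ is $1/(L^4k)$-symmetric. If $r\sqrt d\to0$, then eventually $r\le1/(L^4k)$, so
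\[
N(d,r)\le\sqrt{dL/(L-1)}+L.
\]
Since $L$ is arbitrary, this and \eqref{count} give $N(d,r)\sim\sqrt d$.

\item \emph{Anticommuting matrices.} For $d=2$ take two Pauli matrices. For $d=4$ take four anticommuting Hermitian $4\times4$ matrices with square $I$. The matrices $X(O^Te_a)$ satisfy the same Clifford relations as the $X_a$. For even $d$, these relations have only one irreducible representation. Hence \eqref{sym} holds with $r=1$ and $\Phi_O$ a unitary conjugation. This gives $N(2,1)\le2$ and $N(4,1)\le4$.
\end{enumerate}

The first construction also shows why the lower bound cannot come from invariant convex sets. For $d=\ell k$, its set of expectation values is the trace-norm unit ball of real $\ell\times k$ matrices. This set is invariant under every linear map of norm at most $k^{-1/2}$. Invariance alone is thus compatible with $N$ of order $\sqrt d+r^2d$.

\subsection{The exact value for $r=1$}\label{exact}
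For $d\le2$, part (a) follows from \eqref{count}. Let $d\ge3$, and let $X$ be a $1$-symmetric tuple of size $N=N(d,1)$. The maps $\Phi_O$ and $\Phi_{O^T}$ are inverse to each other on $\mathcal E=\operatorname{span}(I,X_1,\dots,X_d)$.

We use Hamana's theorem on the $C^*$-envelope (\cite{Hamana}, \cite[Chapter 15]{Paulsen}). It provides a quotient $\mathfrak A$ of the $C^*$-algebra generated by $\mathcal E$ with two properties. First, $\mathcal E$ embeds in $\mathfrak A$. Second, every UCP bijection of $\mathcal E$ with UCP inverse extends to an automorphism of $\mathfrak A$.

As a quotient of a $*$-algebra of $N\times N$ matrices, $\mathfrak A$ has the form $\bigoplus_iM_{n_i}(\C)$ with $\sum_in_i\le N$. It acts on $V=\bigoplus_i\C^{n_i}$, and its automorphisms preserve the trace on $V$. We obtain automorphisms $\alpha_O$ with $\alpha_O(X(z))=X(Oz)$. Because $\mathcal E$ generates $\mathfrak A$, they form a continuous action of $O(d)$. The derivations of $\mathfrak A$ are inner and form the Lie algebra $\bigoplus_i\mathfrak{sl}(n_i)$. Differentiating the action therefore gives a representation $\pi$ of $\mathfrak{so}(d)$ on $V$ with
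\begin{equation}\label{vector}
[\pi(J),X(z)]=X(Jz),\qquad J\in\mathfrak{so}(d).
\end{equation}
Moreover, applying $\alpha_{-I}$ shows that
\begin{equation}\label{odd}
\Tr_V(X_1X_2\cdots X_d)=0\qquad\text{if $d$ is odd}.
\end{equation}
These two equations force $\dim V\ge d+1$ for $d\ne4$, and $\dim V\ge4$ for $d=4$ (see appendix section \ref{apprep}). This proves (a).

\subsection{The effect of a random rotation}\label{random}
For $r<1$ there is no group action to exploit. Instead, we compare the norm of $\sum_aX_a\otimes Y_a$ before and after a random rotation of $X$. Tests of this kind are standard in operator space theory \cite{Pisier}. The work lies in adapting the test to a tuple $X$ of unknown shape.

For the remaining lower bounds we may assume $2\le N\le d$, since $N>d$ already gives $N\ge rd$. For a tuple $Y$ of matrices, put
\[
\col(Y)=\Big\|\sum_aY_a^\dagger Y_a\Big\|^{1/2},\quad
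\row(Y)=\Big\|\sum_aY_aY_a^\dagger\Big\|^{1/2},\quad
v(Y)=\max_{|z|=1}\|Y(z)\|_2 .
\]
Let $n(Y)$ be the dimension of the real span of the $Y_a$. Entrywise complex conjugation $Y\mapsto\bar Y$ changes none of these four quantities. If $v(Y)\le1$, then $\sum_a|\zeta^\dagger Y_a\xi|^2\le1$ for all unit vectors $\xi,\zeta$. Summing over an orthonormal basis gives
\begin{equation}\label{size}
\col(Y)\le\sqrt q,\quad\row(Y)\le\sqrt p\qquad\text{for $q\times p$ matrices with }v(Y)\le1 .
\end{equation}

Now let $X$ be any non-zero Hermitian tuple of size $N$. For a state $\sigma$, define the positive semidefinite $d\times d$ matrix $C(\sigma)_{ab}=\Tr(\sigma X_aX_b)$, and set
\[
s(X)=\frac1d\max_\sigma\Tr\sqrt{C(\sigma)}.
\]
The quantity $\Tr\sqrt{C(\sigma)}$ is the trace norm of the linear map $z\mapsto X(z)\sigma^{1/2}$ from $\C^d$ to Hilbert--Schmidt space. Hence $s$ is a norm. Take a maximising $\sigma$, and let $z\mapsto W(z)$ be the partial isometry in the polar decomposition of this map. Then
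\begin{equation}\label{dual}
d\,s(X)=\sum_a\Tr\big(W_a^\dagger X_a\sigma^{1/2}\big),\qquad v(W)\le1 .
\end{equation}
The operator $\sum_aX_a\otimes\bar Y_a$ acts on Hilbert--Schmidt space as $Q\mapsto\sum_aX_aQY_a^\dagger$. Since $\|\sigma^{1/2}\|_2=1$, every matrix $P$ satisfies
\begin{equation}\label{pair}
\Big|\sum_a\Tr\big(Y_a^\dagger PX_a\sigma^{1/2}\big)\Big|\le\|P\|_2\,\Big\|\sum_aX_a\otimes\bar Y_a\Big\| .
\end{equation}

The main estimate is proved in appendix sections \ref{appbal} and \ref{apphaar}. \emph{Let $0<\delta\le1$ and $m=(1+2\delta)s(X)$. There is a positive semidefinite $d\times d$ matrix $D$ with $\Tr D\ge d$, real if $\delta=1$, such that
\begin{equation}\label{key}
\E\Big\|\sum_aX(DOe_a)\otimes Y_a\Big\|\le m\sqrt{1+\frac{n(Y)+1}d}\,\Big(\col(Y)+\frac{\row(Y)+\eta_d\sqrt N}{\delta}\Big)
\end{equation}
for every $d$-tuple $Y$ of $N\times N$ matrices with $v(Y)\le1$.} Here $O$ is Haar distributed on $O(d)$, and $\eta_d=C_0\,d^{-1/4}(2\ln d)^{3/4}$ with an absolute constant $C_0$. The square root in \eqref{key} is at most $\sqrt3$, because $n(Y)\le d$.

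\subsection{The order of magnitude}\label{order}
We now prove the lower bound in (b). A game has finitely many maps, so we first replace Haar measure by a finitely supported probability $\mu$ on $O(d)$ such that
\begin{equation}\label{mu}
\E_\mu F(O)\le2\,\E F(O),\qquad\E_\mu[O^TDO]=\frac{\Tr D}d\,I
\end{equation}
for every seminorm $F$ on real $d\times d$ matrices and every matrix $D$.

Such a measure exists. The identity $A=d\,\E[\Tr(O^TA)O]$ shows that $F$ is Lipschitz for $\|\cdot\|_2$, with constant at most $d^{3/2}\E F(O)$. Rounding $O$ to a fine enough net therefore gives the first property for all $F$ at once. Multiplying on the right by an independent uniform signed permutation preserves that property and gives the second.

Consider the game made of the maps $x\mapsto\frac r2Ox$, with $O$ in the support of $\mu$, and the constant map with value $e_1$. Suppose that an $N$-level system plays it from one state. Write $\Phi_O$ for the UCP map with label $O$, and $\mathcal S$ for the set of reachable states.

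Consider all Hermitian tuples that have the same expectation values on $\mathcal S$ as the given observables. They form a closed set, which does not contain $0$ because of the constant map. Choose $X$ in this set with $s(X)$ minimal. Since the dynamics preserves $\mathcal S$,
\[
\Tr\rho\,\Phi_O(X(z))=\tfrac r2\Tr\rho\,X(O^Tz)\qquad\text{for }\rho\in\mathcal S .
\]
Take the real matrix $D$ of \eqref{key} for $\delta=1$, and define the Hermitian tuple
\[
X'_a=\frac{2d}{r\Tr D}\;\E_\mu\,\Phi_O\big(X(DOe_a)\big).
\]
By \eqref{mu}, $X'$ has the same expectation values as $X$ on $\mathcal S$. Hence $s(X)\le s(X')$.

Let $W$ be the tuple in \eqref{dual} for $X'$. We apply \eqref{pair} with $P=I$, the contractivity of $\Phi_O\otimes\mathrm{id}$, and then \eqref{mu}, \eqref{key} and \eqref{size}:
\begin{align*}
d\,s(X')&\le\sqrt N\,\Big\|\sum_aX'_a\otimes\bar W_a\Big\|
\le\frac{4\sqrt N}r\,\E\Big\|\sum_aX(DOe_a)\otimes\bar W_a\Big\|\\
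&\le\frac{12\sqrt3\,(2+\eta_d)\,N}{r}\;s(X).
\end{align*}
Therefore $rd\le12\sqrt3\,(2+\eta_d)N$. Since $\eta_d$ is bounded, this and \eqref{count} prove (b).

\subsection{The sharp constant}\label{sharp}
It remains to prove the lower bound in (c) when $r\sqrt d\to\infty$. Put $N=N(d,r)$. By (b), $d/N^2\to0$. Let $X$ be an $r$-symmetric tuple of size $N$, with $\sigma$ and $W$ as in \eqref{dual}. We fix $\delta\in(0,1)$ and an integer $L\ge1$ while $d\to\infty$.

With $D$ as in \eqref{key}, equation \eqref{sym} gives
\[
\E\,\Phi_O\big(X(DOe_a)\big)=r\,\E X(O^TDOe_a)=r\,\frac{\Tr D}d\,X_a .
\]
Hence $r\|\sum_aX_a\otimes Y_a\|$ is at most the left side of \eqref{key}. Together with \eqref{pair}, this shows that for $v(Y)\le1$ and any $P$,
\begin{multline}\label{test}
r\Big|\sum_a\Tr\big(Y_a^\dagger PX_a\sigma^{1/2}\big)\Big|\\
\le m\,\|P\|_2\sqrt{1+\frac{n(Y)+1}d}\,\Big(\col(Y)+\frac{\row(Y)+\eta_d\sqrt N}\delta\Big).
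\end{multline}

The matrix $\sum_aW_a^\dagger W_a$ has trace at most $d$. Let $\Pi$ be its spectral projection for the eigenvalues above $\delta^2N$. The rank $p$ of $\Pi$ satisfies $p\le d/(\delta^2N)=o(N)$. We split the sum in \eqref{dual} as $S_1+S_2$, according to $W_a=W_a(I-\Pi)+W_a\Pi$.

\begin{enumerate}
\item For $S_1$, let $K=\sum_aW_a(I-\Pi)W_a^\dagger$, so that $\Tr K\le d$. Put
\[
P=\Big(I+\frac K{\delta^4N}\Big)^{1/2},\qquad Y_a=P^{-1}W_a(I-\Pi).
\]
Since $P\ge I$, we have $v(Y)\le1$ and $\col(Y)\le\delta\sqrt N$. Also $\row(Y)^2=\|P^{-1}KP^{-1}\|\le\delta^4N$ and $\|P\|_2^2\le N+d/(\delta^4N)=(1+o(1))N$. The sum on the left of \eqref{test} is exactly $S_1$, so
\[
r|S_1|\le mN\big(2\sqrt3\,\delta+o(1)\big).
\]

\item For $S_2$, write $I=P_1+\dots+P_L$ with orthogonal projections of rank at most $q=\lceil N/L\rceil$. Apply \eqref{test} with $P=P_i$ and $Y_a=P_iW_a\Pi$. In suitable bases these $Y_a$ are supported on a $q\times p$ block, and $v(Y)\le1$. By \eqref{size}, $\col(Y)\le\sqrt q$ and $\row(Y)\le\sqrt p=o(\sqrt N)$. Moreover, $\|P_i\|_2\le\sqrt q$ and
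\[
\frac{n(Y)}d\le\frac{2pq}d\le\frac2{\delta^2L}+o(1).
\]
Summing over $i$, and using $Lq=(1+o(1))N$, gives
\[
r|S_2|\le mN\Big(\sqrt{1+\tfrac2{\delta^2L}}+o(1)\Big).
\]
\end{enumerate}
Since $S_1+S_2=d\,s(X)$ and $m=(1+2\delta)s(X)$, we conclude that
\[
\limsup\frac{rd}N\le(1+2\delta)\Big(2\sqrt3\,\delta+\sqrt{1+\tfrac2{\delta^2L}}\Big).
\]
Letting $L\to\infty$ and then $\delta\to0$ completes the proof of the theorem.

\subsection{Comparison with a classical system}
Replace the quantum system by a Markov chain with $N$ states and label-dependent transitions. Suppose that the mean of an $\R^d$-valued observable obeys \eqref{game} for every initial distribution, and that $N$ states suffice for every game of ratio less than $r$.

The compactness argument of section \ref{reduction} gives values $y_1,\dots,y_N$, with $\max_i|y_i|=1$, whose convex hull contains every point $rOy_i$. The hull therefore contains the ball of radius $r$. Hence the sets $\{u:u\cdot y_i\ge r\}$ cover the unit sphere. Each has normalised area at most $e^{-r^2d/2}$ \cite[Lemma 2.2]{Ball}, so
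\[
N\ge e^{r^2d/2}.
\]
At $r=1/2$, about $d/2$ quantum levels replace at least $e^{d/8}$ classical states.

\section{The Fermionic case}\label{fermion}

The fermionic game of \cite{PL} is one-dimensional. With more modes, quadratic Hamiltonians reach every dimension. Let the system have modes $\psi_0,\dots,\psi_d$, and let each unit have modes $\varphi_0,\dots,\varphi_d$. We follow the hopping observables
\[
X_a=\Lambda(\psi_0^\dagger\psi_a+\psi_a^\dagger\psi_0),\qquad a=1,\dots,d,\quad\Lambda>0.
\]
Choose $\theta$ with $\max_j\|A_j\|<\theta<1$, and let $R_j=(I-\theta^{-2}A_jA_j^T)^{1/2}$, which is invertible. The coefficient rows of the substitution
\[
\psi_0\mapsto\theta\psi_0+\sqrt{1-\theta^2}\,\varphi_0,\qquad
\psi_a\mapsto\sum_{b=1}^d\big(\theta^{-1}(A_j)_{ab}\psi_b+(R_j)_{ab}\varphi_b\big)
\]
are orthonormal. They can be completed to a unitary matrix $e^{-i\tau\mathbf T_j}$. The substitution is then the Heisenberg evolution under the quadratic Hamiltonian $\mathbf F^\dagger\mathbf T_j\mathbf F$, where $\mathbf F=(\psi,\varphi)^T$.

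Prepare the unit in the one-particle state with real unit wave function $(u_0,u)\in\R\times\R^d$. Terms containing a single operator of the unit have zero mean. One interaction therefore acts on expectation values by
\[
x\mapsto A_jx+\Lambda\sqrt{1-\theta^2}\,R_j(2u_0u).
\]
The vector $2u_0u$ ranges over the unit ball. For large $\Lambda$, we can thus choose one bath state for each translation $b_j$.

If the $A_j$ are all equal, a single quadratic Hamiltonian suffices and the randomness lies only in the bath states, as in \cite{PL}. For example, three fermionic modes draw the Sierpinski triangle. For a general game, the label also selects the hopping matrix, as in the random interaction models of \cite{BJM}.

\section{The Bosonic case}\label{boson}

In the bosonic model of \cite{PL}, the system stays in a coherent state $\ket z$ and does not become entangled with the bath. This extends to all maps $f_j(z)=\alpha_jz+b_j$ with $\alpha_j\in\C$ and $|\alpha_j|<1$. It suffices to take a unitary $e^{-i\tau\mathbf T_j}$ with first row $(\alpha_j,\sqrt{1-|\alpha_j|^2})$, and a unit in the coherent state of amplitude $b_j/\sqrt{1-|\alpha_j|^2}$.

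No interaction, quadratic or not, takes this mechanism further. \emph{Suppose that a channel on one mode sends $\ket z$ to $\ket{f(z)}$ for all $z$ in a set $\mathcal C\subset\C$ with an accumulation point. Then $f(z)=\alpha z+b$ on $\mathcal C$, with $|\alpha|\le1$.} No regularity of $f$ is assumed. The growth argument below is the one used by Le for weighted composition operators \cite{Le}.

Write $\varepsilon_z=\sum_nz^n\ket n/\sqrt{n!}$, where $\ket n$ are the number states. For a Kraus operator $K$ of the channel, the functions $G_n(z)=\sqrt{n!}\,\langle n|K\varepsilon_z\rangle$ are entire. For $z\in\mathcal C$ the output is pure, so $K\varepsilon_z=G_0(z)\varepsilon_{f(z)}$. It follows that $G_nG_0^{n-1}=G_1^n$ on $\mathcal C$, and hence on $\C$.

Suppose that $G_0\not\equiv0$, and put $\phi=G_1/G_0$. Since $G_0\phi^n=G_n$ is entire for every $n$, the function $\phi$ has no poles. The bound $\|K\|\le1$ reads
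\[
|G_0(z)|^2e^{|\phi(z)|^2}\le e^{|z|^2}.
\]
Take logarithms and average over $|z|=R$. The circular means of $\ln|G_0|$ are finite and non-decreasing. The Taylor coefficients of $\phi$ therefore satisfy $\sum_n|\phi_n|^2R^{2n}\le R^2+O(1)$ as $R\to\infty$. Thus $\phi(z)=\alpha z+b$ with $|\alpha|\le1$.

We have $f=\phi$ on $\mathcal C$ away from the isolated zeros of $G_0$. Two Kraus operators with $G_0\not\equiv0$ thus give affine maps that agree at infinitely many points, and so coincide. At each $z\in\mathcal C$, some Kraus operator has $G_0(z)\ne0$, because the channel preserves the trace. This proves the claim.

In particular, Barnsley's fern cannot be played with the coherent states of one mode, although a qubit plays it by part (a) of the theorem.

\section{Conclusion}

Repeated interactions reproduce every chaos game made of affine Euclidean contractions, in any dimension and with finitely many levels. We found the optimal number of levels exactly when the ratio is unrestricted. For ratio below $r$, there is a crossover at $r$ of order $d^{-1/2}$. Below it, counting parameters gives the right answer, $\sqrt d$. Above it, complete positivity imposes the larger cost $rd$.

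Some questions remain open. For fixed $r$ with $1/r$ not an integer, our bounds on the leading constant differ by a factor less than two. In the crossover region we know only the order of magnitude. Finally, our lower bounds use games with many maps, and it would be interesting to know the cost when $M$ is fixed.

\section{Appendix}

\subsection{Small representations of $\mathfrak{so}(d)$}\label{apprep}
We complete section \ref{exact}. By \eqref{vector}, the $X_a$ span a copy of the vector representation inside $\operatorname{End}V$. Suppose that $\dim V\le d$ and $d\ne4$, or that $\dim V\le3$ and $d=4$. The non-trivial irreducible representations within these bounds are as follows \cite{FH}:
\begin{itemize}
\item the vector representation, for $d\neq4$;
\item the spin or half-spin representations for $d=3,5,6,8$, of dimensions $2,4,4,8$;
\item for $d=4$, the representations of dimension $2$ or $3$ of one simple factor.
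\end{itemize}
No two of these fit in $V$. Hence $V=U\oplus V_0$, with $U$ on the list and $V_0$ trivial. If $V_0\ne0$, then $\dim U<d$, so neither $U$ nor $U^*$ is the vector representation. In all cases, the $X_a$ therefore lie in $\operatorname{End}U$.

\begin{enumerate}
\item Let $d$ be even. The element $-I\in SO(d)$ lifts to a central element of the spin group. This element acts on $U$ as a scalar, and so trivially on $\operatorname{End}U$. But it sends $X_a$ to $-X_a$, which is a contradiction.
\item Let $d\ge5$ be odd, and let $U$ be the vector representation. The irreducible components of $\operatorname{End}U$ have dimensions $1$, $d(d-1)/2$ and $(d+2)(d-1)/2$. None has dimension $d$.
\item There remain $d=3$ with spin $1/2$ or $1$, and $d=5$ with the spin representation. In each case the vector representation occurs once in $\operatorname{End}U$. Thus $X$ is a non-zero multiple of the three spin matrices, or of the five Dirac matrices. The product of these matrices has non-zero trace, contrary to \eqref{odd}.
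\end{enumerate}

\subsection{Choice of the matrix $D$}\label{appbal}
We find $D\ge0$ with $\Tr D\ge d$ such that the tuple $\tilde X_a=X(De_a)$ satisfies
\begin{equation}\label{bal}
\col(\tilde X)\le m\sqrt d,\qquad\row(\tilde X)\le\frac{m\sqrt d}\delta,\qquad v(\tilde X)\le\frac{m\sqrt N}\delta .
\end{equation}
Let $\mathcal D$ be the compact convex set of Hermitian matrices with $0\le D\le2I$, $\Tr D\ge d$ and $\delta\|C(I/N)^{1/2}D\|\le m$. Since $\|\tilde X(z)\|_2^2=Nz^\dagger DC(I/N)Dz$, the third bound in \eqref{bal} holds on $\mathcal D$.

For states $\sigma$ and $\sigma'$, put
\begin{align*}
h(D;\sigma,\sigma')&=\Tr\Big[D\big(C(\sigma)+\delta^2\overline{C(\sigma')}\big)D\Big]\\
&=\sum_a\Tr\big(\sigma\tilde X_a^\dagger\tilde X_a\big)+\delta^2\sum_a\Tr\big(\sigma'\tilde X_a\tilde X_a^\dagger\big).
\end{align*}
Fix $\sigma$ and $\sigma'$, and let $Q=C(\sigma)+\delta^2\overline{C(\sigma')}+\delta^2C(I/N)$. The function $\Tr\sqrt{\,\cdot\,}$ is subadditive on positive matrices, by the triangle inequality for the trace norm of a block column. Hence $\Tr\sqrt Q\le(1+2\delta)\,d\,s(X)=md$.

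Let $D$ be the positive part of $2I-\sqrt Q/m$. Then $\Tr D\ge2d-d=d$. Since $t\max(2-t,0)\le1$ for $t\ge0$, we also have $DQD\le m^2I$. Thus $D\in\mathcal D$ and $h(D;\sigma,\sigma')\le m^2d$.

The function $h$ is continuous, convex in $D$ and affine in $(\sigma,\sigma')$. By the minimax theorem, a single $D\in\mathcal D$ satisfies $h\le m^2d$ for all pairs of states. This gives the first two bounds in \eqref{bal}.

Replacing $D$ by $\bar D$ replaces each $\tilde X_a$ by its adjoint. When $\delta=1$, this preserves \eqref{bal}. By convexity we may then replace $D$ by the real matrix $(D+\bar D)/2$.

\subsection{Proof of the estimate \eqref{key}}\label{apphaar}
We use the inequality of Bandeira, Boedihardjo and van Handel, combined with Pisier's bound on the free model \cite[Corollary 2.2 and Lemma 2.5]{BBvH}. It states that, for any finite tuple $Z$ of complex $\nu\times\nu$ matrices with $\nu\ge2$, and independent standard real Gaussians $g_i$,
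\begin{equation}\label{bbvh}
\E\Big\|\sum_ig_iZ_i\Big\|\le\col(Z)+\row(Z)+C_0(\ln\nu)^{3/4}\sqrt{v(Z)\max\{\col(Z),\row(Z)\}},
\end{equation}
where $C_0$ is an absolute constant.

Let $n=n(Y)$, which we may assume positive. A real rotation of the index $a$ changes neither side of \eqref{key}. We may therefore assume that $Y_a=0$ for $a>n$. Only the first $n$ columns of $O$ then appear.

Let $\Gamma$ be a standard real Gaussian $d\times n$ matrix, with polar decomposition $\Gamma=U|\Gamma|$. The isometry $U$ has the law of these $n$ columns and is independent of $|\Gamma|$. By symmetry, $\E|\Gamma|=\kappa I$ for a scalar $\kappa$. We have $\E\Tr|\Gamma|^2=nd$ and $\E\Tr|\Gamma|^4=nd(d+n+1)$. H\"older's inequality then gives
\[
\kappa\ge\frac{(\E\Tr|\Gamma|^2)^{3/2}}{n\,(\E\Tr|\Gamma|^4)^{1/2}}=\frac d{\sqrt{d+n+1}} .
\]
Since $\E[\Gamma\mid U]=\kappa U$, Jensen's inequality yields
\begin{equation}\label{jensen}
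\E\Big\|\sum_a\tilde X(Oe_a)\otimes Y_a\Big\|\le\frac{\sqrt{d+n+1}}d\;\E\Big\|\sum_{a,b}\Gamma_{ba}\,\tilde X_b\otimes Y_a\Big\| .
\end{equation}

We apply \eqref{bbvh} to the tuple $Z=(\tilde X_b\otimes Y_a)_{a,b}$, with $\nu=N^2\le d^2$. Each of $\col$, $\row$ and $v$ is multiplicative under this tensor product. By \eqref{bal} and \eqref{size},
\[
v(Z)\le\frac{m\sqrt N}\delta,\qquad\max\{\col(Z),\row(Z)\}\le\frac{m\sqrt{dN}}\delta .
\]
The last term of \eqref{bbvh} is therefore at most $m\sqrt d\,\eta_d\sqrt N/\delta$. The first two terms add up to at most $m\sqrt d\,(\col(Y)+\row(Y)/\delta)$. Substituting these bounds in \eqref{jensen} gives \eqref{key}.

\end{document}
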